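\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\F}{\mathscr F}
\newcommand{\Ov}{\mathscr O}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Deformations of Bowen-Series maps]{Simultaneous deformation of the Bowen-Series maps of a cocompact Fuchsian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt and Y{\i}ltekin-Karata\c{s} moved one discontinuity of the Bowen-Series map of certain triangle groups, and determined when the resulting map is Markov, and when a Markov one is aperiodic. We move all discontinuities at once, for any cocompact Fuchsian group and any Dirichlet polygon or polygon with the extension property. Every such map is ergodic, with a unique absolutely continuous invariant probability measure, and it is Markov exactly when all its discontinuities are hyperbolic fixed points. For polygons with the extension property and at least four sides, surjectivity and aperiodicity are equivalent for all parameters. Without the extension property they are not.

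The planar extension has an attractor with finite rectangular structure outside a closed set of parameters of codimension at least one. For the Adler-Flatto polygon there are no exceptional parameters, as Abrams, Katok and Ugarcovici conjectured. For the triangle groups above, exceptional parameters exist if and only if one of the three orders is odd.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bowen and Series \cite{bs} showed in 1979 how to encode the action of a Fuchsian group on $\Sone$ by a single Markov map, given piecewise by the side pairings of a fundamental polygon. Each discontinuity of their map lies in an arc on which two side pairings are equally suitable. Moving the discontinuities through these arcs gives a continuous family of maps. For surface groups, such families have been studied by Abrams, Katok and Ugarcovici \cite{ku,abrams,aku}, who use the $(8g-4)$-gon of Adler-Flatto \cite{af}, and by Los and his collaborators, see \cite{ajlm}.

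Schmidt and Y{\i}ltekin-Karata\c{s} \cite{sy} took up the cocompact triangle groups. They found that the extension property, on which \cite{bs} relies, is available only when at most one of the three orders is odd. In that case, and with just one of the four discontinuities moved, they proved that the map is Markov exactly when its parameter is a hyperbolic fixed point. They also determined the surjective maps, and showed that a Markov map of the family is aperiodic exactly when it is surjective. This gives an ergodic measure for countably many parameters. They left the four-parameter family open, and noted that orbit equivalence with the group is lost in general. We treat all cocompact groups and all parameters, with no Markov hypothesis.

The method also describes the planar extension. Following Zagier, Katok-Ugarcovici \cite{ku} conjectured that each Fuchsian group has an open set of parameters for which this extension has an attractor with finite rectangular structure. They proved it for surface groups, using parameters with `short cycles'. Extremal parameters are treated in \cite{abrams}, and groups with cusps in \cite{akuCusps}, where further history can be found. That \emph{all} parameters of the Adler-Flatto polygon have this property is Conjecture~2 of \cite{aku}. We prove that conjecture, and obtain an open dense set of such parameters for every cocompact group, with or without torsion. The statement for all parameters turns out to be false for some of the groups of \cite{sy}.

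\subsection{Main Results}

Let $\Gamma$ be a cocompact Fuchsian group acting on the disk $\mathbb D$, and let $\F$ be a convex fundamental polygon with $0$ in its interior. A \emph{side} is a maximal geodesic segment of $\partial\F$; it may be paired with itself. The polygon has the \emph{extension property} if the geodesics containing its sides miss the interior of every $\gamma\F$, $\gamma\in\Gamma$. We call $\F$ \emph{admissible} if it has the extension property or is the Dirichlet polygon centered at $0$. Up to conjugation, every $\Gamma$ has an admissible polygon.

Label the vertices $v_1,\dots,v_N$ counterclockwise, with indices modulo $N$, and put $s_i=[v_i,v_{i+1}]$. Define $T_i\in\Gamma$ and $\sigma$ by $\F\cap T_i^{-1}\F=s_i$ and $T_is_i=s_{\sigma(i)}$. The geodesic through $s_i$ cuts off from $\F$ an arc $I_i=[p_i,q_i)$. The \emph{overlap intervals} are $\Ov_i=I_{i-1}\cap I_i=[p_i,q_{i-1})$. A \emph{parameter} $\alpha=(\alpha_1,\dots,\alpha_N)$ consists of points $\alpha_i\in\overline{\Ov_i}$ in counterclockwise order, see Subsection~\ref{ss:tiles}. Set
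\[
f_\alpha(x)=T_ix,\qquad F_\alpha(y,x)=(T_iy,T_ix)\qquad\text{for }x\in[\alpha_i,\alpha_{i+1}),\ y\ne x .
\]
The Bowen-Series map has $\alpha_i=p_i$ for all $i$, and the maps of \cite{sy} have $\alpha_i=p_i$ for all but one $i$.

The Bowen-Series quadrilateral of the triangle signature $(m_1,m_2,m_3)$ has angles $\pi/m_3,\,2\pi/m_2,\,\pi/m_3,\,2\pi/m_1$ at $v_1,\dots,v_4$. It is a Dirichlet polygon whatever the parities of the $m_i$. As in \cite{sy}, let $\mathscr E$ be the set of these signatures with $m_1,m_2$ even and at least $4$. For them the quadrilateral has the extension property \cite[Theorem~1]{sy}.

We call $f_\alpha$ \emph{Markov} if the orbits of all the $\alpha_i$ and $T_{i-1}\alpha_i$ are finite. These orbits then cut $\Sone$ into a finite Markov partition. Our first result extends \cite[Theorem~3]{sy}.

\begin{Thm}\label{t:markov}
Let $\F$ be admissible and $\alpha$ any parameter. A point of $\Sone$ has finite $f_\alpha$-orbit if and only if it is a hyperbolic fixed point of $\Gamma$. Hence $f_\alpha$ is Markov if and only if every $\alpha_i$ is a hyperbolic fixed point.
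\end{Thm}

Let $\nu$ be the M\"obius invariant measure $|dy|\,|dx|/|x-y|^2$.

\begin{Thm}\label{t:ergodic}
Let $\F$ be admissible and $\alpha$ any parameter. There are a $\Gamma$-invariant set $E_\alpha\subset\Sone$ of Hausdorff dimension zero and a set $\Omega_\alpha\subset\Sone\times\Sone$, with $0<\nu(\Omega_\alpha)<\infty$, such that the following hold.
\begin{itemize}
\item[(a)] For $x\notin E_\alpha$ and $\gamma\in\Gamma$, the $f_\alpha$-orbits of $x$ and $\gamma x$ meet.
\item[(b)] $F_\alpha$ maps $\Omega_\alpha$ bijectively onto itself, and every $(y,x)$ with $x\notin E_\alpha$ and $y\neq x$ enters $\Omega_\alpha$ after finitely many steps.
\item[(c)] $f_\alpha$ is ergodic for Lebesgue measure and has exactly one absolutely continuous invariant probability measure $\mu_\alpha$. This is the normalized projection of $\nu|_{\Omega_\alpha}$ to the second coordinate.
\end{itemize}
\end{Thm}

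We call $f_\alpha$ \emph{aperiodic} if for every arc $Y$ one has $f_\alpha^n(Y)=\Sone$ for all large $n$. This implies aperiodicity in the sense of \cite{af,sy} for every finite partition into arcs. Under the extension property an even number $2n_i$ of copies of $\F$ meet at $v_i$. The next result extends \cite[Theorem~2]{sy}.

\begin{Thm}\label{t:aperiodic}
Suppose that $\F$ has the extension property and $N\ge4$. For every parameter $\alpha$, the measure $\mu_\alpha$ is mixing and the following are equivalent:
\begin{itemize}
\item[(i)] $f_\alpha$ is surjective;
\item[(ii)] $f_\alpha$ is aperiodic;
\item[(iii)] $\mu_\alpha$ is equivalent to Lebesgue measure.
\end{itemize}
They fail if and only if $N=4$ and, for some $i$ with $n_{i-1}=n_{i+1}=2$, the points
\[
e_i^-=T_{i+1}^{-1}\,\alpha_{\sigma(i+1)+1},\qquad e_i^+=T_{i+2}^{-1}\,\alpha_{\sigma(i+2)}
\]
lie in $\overline{\Ov_i}$ with $e_i^-$ strictly before $e_i^+$.

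The extension property cannot be omitted. For the Bowen-Series quadrilateral of signature $(5,5,2)$, a nonempty open set of parameters satisfies \textup{(i)} but neither \textup{(ii)} nor \textup{(iii)}.
\end{Thm}

A set has \emph{finite rectangular structure} if it is the region between two nondecreasing step functions with finitely many steps. Let $\mathscr B$ be the set of parameters for which $\Omega_\alpha$ does not have this structure.

\begin{Thm}\label{t:rect}
\begin{itemize}
\item[(a)] For every admissible $\F$, the closure of $\mathscr B$ has Hausdorff dimension at most $N-1$.
\item[(b)] $\mathscr B$ is empty for the Adler-Flatto polygon of any surface group, and for the quadrilateral of any signature in $\mathscr E$ with $m_3$ even.
\item[(c)] For any signature in $\mathscr E$ with $m_3$ odd, $\mathscr B$ has Hausdorff dimension exactly $3=N-1$.
\end{itemize}
\end{Thm}

In case (b), and on an open dense set of parameters in case (a), $E_\alpha$ is countable. As in the main theorem of \cite{ku}, entry into $\Omega_\alpha$ in finite time is asserted for almost all points, not for all. Remark~\ref{r:attractor} shows that this is unavoidable, and that for the Adler-Flatto polygon every orbit nevertheless converges to $\Omega_\alpha$. We do not determine all polygons for which $\mathscr B$ is empty.

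Theorem~\ref{t:markov} follows the usual proof of Lagrange's theorem; compare \cite{panti}. The other proofs rest on one construction. The $f_\alpha$-orbits of the $\Gamma$-translates of a point form a spanning forest on the copies of $\F$, and its planar dual is governed by a piecewise contraction. We then use two known features of piecewise contractions: they have few itineraries \cite{npr,gaivao,gp}, and contracted rotations can have irrational rotation number, see \cite{jo} and its references. We prove the versions that we need. Obtaining $\mu_\alpha$ by projecting $\nu$ is the method of \cite{af,ku}.

\section{Background}

Throughout, $\F$ is admissible, and we often omit $\alpha$ from the notation. The positive constants $\kappa$ and $C$ depend only on $\Gamma$ and $\F$, and may change from line to line.

\subsection{Tiles, corners and exits}\label{ss:tiles}
The $\gamma\F$ are the \emph{tiles}, and their sides are the \emph{edges}. Each edge is a side of exactly two tiles. Arcs run counterclockwise. By convexity, the $p_i$ and $q_i$ lift to increasing real sequences, each gaining $2\pi$ after $N$ terms, with $p_i<q_{i-1}<q_i<p_i+2\pi$. The precise conditions on a parameter are $p_i\le\alpha_i\le q_{i-1}$ and $\alpha_i<\alpha_{i+1}$, where $\alpha_{i+N}=\alpha_i+2\pi$. Thus the parameters form a convex set of dimension $N$, and $[\alpha_i,\alpha_{i+1})\subset I_i$.

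Fix $\xi\in\Sone$. The side $\gamma s_i$ of the tile $\gamma\F$ is \emph{upper} if $\xi\in\gamma I_i$, and \emph{lower} otherwise. Each edge is upper for exactly one of its two tiles. Every tile has sides of both kinds, and its upper sides are consecutive.

The \emph{corner} $\gamma(\F,v_i)$ has \emph{type} $i$, \emph{shadow} $\gamma\Ov_i$ and \emph{cut point} $\gamma\alpha_i$. Its shadow is the arc seen from the vertex through the vertically opposite angle. So the shadows of the corners at a vertex $v$ partition $\Sone$, and exactly one tile at $v$ has two upper sides there. We call this tile the \emph{source} at $v$.

The \emph{exit} of $\gamma\F$ is the upper side $\gamma s_i$ for which $\gamma^{-1}\xi\in[\alpha_i,\alpha_{i+1})$. The tile across it is the \emph{successor} of $\gamma\F$. We also say that $\gamma\F$ is a \emph{predecessor} of that tile, and that the common side is an \emph{entrance} of it. If $\gamma_n\F$ is the $n$th successor of $\gamma_0\F$, then
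\begin{equation}\label{e:orbit}
f^n(\gamma_0^{-1}\xi)=\gamma_n^{-1}\xi .
\end{equation}
In particular, the predecessors of $\F$ correspond to the $f$-preimages of $\xi$.

\subsection{The net}
Suppose that $\F$ has the extension property. The edges then form a locally finite family of complete geodesics, the \emph{walls}. Through a vertex $v$ pass $n_v\ge2$ walls. The tile opposite to the source at $v$ is the \emph{sink} at $v$; both of its sides at $v$ are lower. Each of the remaining $2n_v-2$ tiles has one upper and one lower side at $v$. Part (b) of the next lemma goes back to \cite{bs}.

\begin{Lem}\label{l:net}
Suppose that $\F$ has the extension property and $N\ge4$.
\begin{itemize}
\item[(a)] Distinct walls have no common endpoint.
\item[(b)] If $[v,w]$ is an edge, a wall through $v$ and a wall through $w$, neither containing the edge, are disjoint.
\item[(c)] We have $q_{i-1}<p_{i+1}$, so that no tile has more than two upper sides.
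\item[(d)] If $N=4$, then $n_i>2$ for some $i$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) There are finitely many $\Gamma$-classes of oriented edges, so each wall is the axis of an element of $\Gamma$. Distinct axes in a discrete group share no endpoint.

(b) Otherwise three walls bound a triangle. Choose such a triangle containing the fewest tiles. A wall crossing its interior would cut off a smaller triangle, so it is a tile. This contradicts $N\ge4$.

(c) Apply (a) and (b) to the walls containing $s_{i-1}$ and $s_{i+1}$.

(d) If four tiles met at every vertex, the angles in each vertex cycle would average $\pi/2$. Then $\F$ would be a hyperbolic quadrilateral of angle sum $2\pi$.
\end{proof}

\subsection{Ascending galleries}
Let $\beta_\xi(z)=\log\big((1-|z|^2)/|z-\xi|^2\big)$. By \emph{half-plane coordinates} we mean those of the upper half-plane in which $\xi$ is $\infty$ and the center of $\mathbb D$ is $\sqrt{-1}$. In them $\beta_\xi=\log\im$. A sequence of tiles is an \emph{ascending gallery} if each is obtained from the previous one by crossing an upper side of the latter.

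\begin{Lem}\label{l:ascend}
If $P_0,\dots,P_n$ is an ascending gallery, $z\in P_0$ and $z'\in P_n$, then $\beta_\xi(z')-\beta_\xi(z)\ge\kappa n-C$.
\end{Lem}

\begin{proof}
We may take $P_0=\F$. Suppose first that $\F$ is a Dirichlet polygon, so that $|T_i'|\ge1$ on $\overline{I_i}$, with equality only at the endpoints. Write $P_k=\gamma_k\F$, where $\gamma_k^{-1}=T_{i_k}\cdots T_{i_1}$. Since $\beta_\xi(\gamma_n0)=\log|(\gamma_n^{-1})'(\xi)|$, it suffices to bound this derivative below by a constant greater than $1$ for $n=2N+1$.

For a fixed word, the $\xi$ for which the gallery ascends form a finite union of half-open arcs. If the derivative were $1$ at a point $\xi$ of its closure, every $\gamma_k^{-1}\xi$ with $k<n$ would be one of the $p_i,q_i$, and two of them would coincide. A subword would then fix a point of $\Sone$ with derivative $1$. As $\Gamma$ has no parabolic element, this subword would be the identity. But its derivative exceeds $1$ at the points coming from the interior of our union of arcs. The bound follows by compactness, there being finitely many words.

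Now suppose that $\F$ has the extension property, and prolong the gallery to an infinite ascending one. Walls are crossed only toward $\xi$, so none is crossed twice. Hence the gallery is a geodesic ray in the adjacency graph of the tiles, which is quasi-isometric to $\mathbb D$. By the Morse lemma it stays within distance $C$ of a geodesic ray from $0$ to some $\xi'$. The walls it crosses leave every compact set, so the arcs that they cut off from $P_0$ shrink to $\xi'$. These arcs contain $\xi$, so $\xi'=\xi$. Since $\beta_\xi$ increases at unit speed along the ray, the estimate follows.
\end{proof}

In particular $|(f^n)'|\ge e^{\kappa n-C}$, so $f$ is eventually expanding.

\subsection{Two results from ergodic theory}\label{ss:cited}
By Hopf's theorem \cite{hopf}, $\Gamma$ acts ergodically on $\Sone\times\Sone$, and hence on $\Sone$, for Lebesgue measure.

We also use the spectral theorem for eventually expanding maps with finitely many monotone $C^2$ branches \cite{hk,rychlik}. On the space $BV$ of functions of bounded variation, the transfer operator $\mathcal L$ of such a map $f$, taken with respect to Lebesgue measure, splits as a direct sum $\sum_j\zeta_j\Pi_j+\mathcal R$. Here the sum is finite, $|\zeta_j|=1$, the $\Pi_j$ are finite rank projections bounded on $L^1$, and $\mathcal R$ has spectral radius less than $1$. The adjoint of $\mathcal L$ is composition with $f$, so we have the following consequence. Suppose that the only bounded solutions of $\chi\circ f=\zeta\chi$ a.e., with $|\zeta|=1$, are constants. Then there is an invariant probability density $h_0$ such that
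\begin{equation}\label{e:spectral}
\mathcal L^n\varphi\longrightarrow\Big(\int\varphi\Big)\,h_0\quad\text{in }BV,\text{ for all }\varphi\in BV .
\end{equation}

\section{Markov values; the proof of Theorem~\ref{t:markov}}

\begin{proof}[Proof of Theorem~\ref{t:markov}]
Take $\xi=x$, and let $\gamma_n\F$ be the $n$th successor of $\F$. These tiles are distinct by Lemma~\ref{l:ascend}. If $f^m(x)=f^n(x)$ with $m\ne n$, then by \eqref{e:orbit} the nontrivial element $\gamma_n\gamma_m^{-1}$ fixes $x$. It is hyperbolic, since $\Gamma$ is cocompact.

Conversely, let $x$ be fixed by a hyperbolic $\delta\in\Gamma$, and write $z_n$ for $\gamma_n0$ in half-plane coordinates. For $k<n$, Lemma~\ref{l:ascend} gives
\[
|z_{k+1}-z_k|\le C\im z_k\le Ce^{-\kappa(n-k)}\im z_n .
\]
Hence $|z_n-z_0|\le C\im z_n$. Also $\im z_n\to\infty$, so the $z_n$ stay within a bounded distance of the axis of $\delta$, which is vertical. By discreteness, the $\gamma_n$ lie in finitely many cosets $\langle\delta\rangle\gamma$. Thus $f^n(x)=\gamma_n^{-1}x$ takes finitely many values. The last assertion follows because the set of hyperbolic fixed points is $\Gamma$-invariant.
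\end{proof}

\section{The dual map}

\subsection{Definition and first properties}

\begin{Def}
Let $v$ be a vertex, and let $\gamma(\F,v_i)$ be the corner of the source at $v$. Put
\[
\psi_\xi(v)=\begin{cases}\gamma v_{i+1}&\text{if }\xi\in\gamma[p_i,\alpha_i),\\ \gamma v_{i-1}&\text{if }\xi\in\gamma[\alpha_i,q_{i-1}).\end{cases}
\]
The edges $[v,\psi_\xi(v)]$ are the \emph{dual edges}, and $(\psi_\xi^n(v))_{n\ge0}$ is the \emph{dual path} from $v$. A vertex whose dual path passes through $v$ is an \emph{ancestor} of $v$.
\end{Def}

An oriented edge can be written as $(v,w)=\gamma(v_i,v_{i+1})=\gamma'(v_j,v_{j-1})$, with $\gamma\F$ on its left and $\gamma'\F$ on its right. Since $\gamma'q_{j-1}=\gamma p_i$, we have $\psi_\xi(v)=w$ exactly when $\xi$ lies in the possibly empty arc
\begin{equation}\label{e:J}
J(v,w)=[\gamma'\alpha_j,\gamma\alpha_i).
\end{equation}
So $\psi_\xi(v)$ is right-continuous in $\xi$, and changes only at cut points of corners at $v$.

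\begin{Lem}\label{l:dual}
\begin{itemize}
\item[(a)] Each edge is either the exit of a tile or a dual edge, and not both.
\item[(b)] $\beta_\xi(v)-\beta_\xi(\psi_\xi^n(v))\ge\kappa n-C$ for all $v$ and $n$.
\item[(c)] The dual path from $v$ converges to a point $\eta(v,\xi)\in\Sone\setminus\{\xi\}$, which is right-continuous in $\xi$. In half-plane coordinates,
\begin{equation}\label{e:cone}
|\eta(v,\xi)-v|\le C\im v .
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
Let $s_j,\dots,s_k$ be the upper sides of $\F$, and $s_l$ its exit. Then $\F$ is the source at the $v_i$ with $j<i\le k$. As the $\alpha_i$ increase, $\psi_\xi(v_i)=v_{i-1}$ for $j<i\le l$, and $\psi_\xi(v_i)=v_{i+1}$ for $l<i\le k$. Thus the dual edges leaving the vertices at which a given tile is the source are its upper sides other than the exit, directed away from the exit. Each edge is upper for exactly one tile, so (a) holds. We also see that along a dual path the source changes at least once in every $N$ steps.

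The source at $v$ contains $w=\psi_\xi(v)$. Starting from it, keep crossing lower sides at $w$ as long as there is one. By Lemma~\ref{l:ascend} no tile is repeated, so we end at the source at $w$. It follows that an ascending gallery of length at least $n/N-1$ leads from the source at $\psi_\xi^n(v)$ to the source at $v$. This proves (b).

By (b), the $n$th edge of the path has Euclidean length at most $Ce^{-\kappa n}\im v$ in half-plane coordinates. This gives \eqref{e:cone}, and convergence uniform in $\xi$. Right-continuity passes to the limit.
\end{proof}

Clearly $\eta(\gamma v,\gamma\xi)=\gamma\,\eta(v,\xi)$. We write $\eta(v)$ when $\xi$ is understood.

\subsection{The interval behind a tile}
Order $\Sone\setminus\{\xi\}$ counterclockwise. In half-plane coordinates this is the order of $\mathbb R$. For a tile $P$, put
\[
A(P,\xi)=\big[\min_v\eta(v),\ \max_v\eta(v)\big),
\]
where $v$ runs over the vertices of $P$. This interval may be empty.

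\begin{Lem}\label{l:order}
Let $[a,b]$ be the exit of $P$, with $b$ following $a$ counterclockwise on $\partial P$. Then $\eta(b)$ and $\eta(a)$ are the above minimum and maximum, and
\begin{equation}\label{e:split}
A(P,\xi)=\bigsqcup_{P'\text{ a predecessor of }P}A(P',\xi).
\end{equation}
The intervals $A(P,\xi)$, over all tiles $P$, cover $\Sone\setminus\{\xi\}$.
\end{Lem}

\begin{proof}
We first show that $\eta(b)\le\eta(a)$. Suppose $\eta(a)\neq\eta(b)$. The dual paths from $a$ and $b$ are then disjoint, and they are simple by Lemma~\ref{l:dual}(b). With $[a,b]$ they form a simple arc $\Lambda$ across $\mathbb D$ from $\eta(a)$ to $\eta(b)$, which has $P$ on its left. The successors of $P$ cross $[a,b]$ once, cross no dual edge, and tend to $\xi$. Hence $\xi$ lies to the right of $\Lambda$, that is, in the counterclockwise arc from $\eta(a)$ to $\eta(b)$. This means that $\eta(b)<\eta(a)$.

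Now go counterclockwise around $\partial P$ from $b$ to $a$. By Lemma~\ref{l:dual}(a), each side $[u,u']$ that we traverse is of one of two kinds. Either it is dual, and $\eta(u)=\eta(u')$. Or it is the exit of a predecessor $P'$, whose boundary has the opposite orientation, and then $\eta(u)\le\eta(u')$. So $\eta$ is nondecreasing from $b$ to $a$. This identifies the minimum and maximum, for every tile. In the second case above we therefore have $A(P',\xi)=[\eta(u),\eta(u'))$, and \eqref{e:split} follows.

Given $y\ne\xi$, by \eqref{e:cone} there are vertices with $\eta\le y$ and vertices with $\eta>y$. Some edge joins a vertex of each kind, and $y\in A(P,\xi)$ for a tile $P$ containing that edge.
\end{proof}

\subsection{Counting dual paths}
Let $K_\alpha$ be the set of $\xi$ for which some vertex of $\F$ has infinitely many ancestors, and put $E_\alpha=\Gamma K_\alpha$.

\begin{Lem}\label{l:count}
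\begin{itemize}
\item[(a)] For every $\alpha$, the set $K_\alpha$ has Hausdorff dimension zero.
\item[(b)] Suppose that no coordinate of $\alpha^0$ is a hyperbolic fixed point, and let $\varepsilon>0$. Then $\alpha^0$ has a neighborhood $\mathcal U$ such that $\bigcup_{\alpha\in\mathcal U}K_\alpha$ has upper box dimension at most $\varepsilon$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\mathcal U$ be a convex set of parameters. Say that $\xi$ \emph{realizes} an edge path $(u_0,\dots,u_n)$ if, for some $\alpha\in\mathcal U$, it is the beginning of the dual path from $u_0$. Let $d(n)$ be the number of $\Gamma$-classes of realized paths of length $n$.

If $u_n$ is a vertex of $\F$, Lemma~\ref{l:dual}(b) gives $\beta_\xi(u_0)\ge\kappa n-C$. Since $e^{\beta_\xi(z)}\le2/|z-\xi|$, all the $\xi$ realizing the path lie in one arc of length $Ce^{-\kappa n}$. A vertex with infinitely many ancestors ends a path of every length. Hence, for each $n$, at most $Cd(n)$ of these arcs cover $\bigcup_{\mathcal U}K_\alpha$. The upper box dimension of this union is therefore at most $\limsup_n(\log d(n))/(\kappa n)$.

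Fix $k$. Represent each class of length $n$ by a path ending at a vertex of $\F$. By \eqref{e:J}, its next $k$ steps depend only on the position of $\xi$ relative to the cut points of the finitely many corners within $k$ edges of $\F$.

For (a), take $\mathcal U=\{\alpha\}$. A short enough arc contains at most one of these points, so $d(n+k)\le2d(n)$ for large $n$. As $k$ is arbitrary, the dimension is zero.

For (b), each $\alpha_i^0$ has trivial stabilizer. So for the parameter $\alpha^0$, a given point is the cut point of at most one corner of each type. Take $\mathcal U$ small, depending on $k$. Then, as $\alpha$ ranges over $\mathcal U$, the cut points of at most $N$ of our corners can visit a given short enough arc. Thus $d(n+k)\le2^Nd(n)$ for large $n$. The dimension is at most $(N\log2)/(\kappa k)$, which is less than $\varepsilon$ for large $k$.
\end{proof}

\section{Ergodicity; the proof of Theorem~\ref{t:ergodic}}

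\begin{Lem}\label{l:merge}
If $\xi\notin E_\alpha$, then any two tiles have a common iterated successor.
\end{Lem}

\begin{proof}
Having a common iterated successor is an equivalence relation, and the two tiles along an exit are equivalent. By Lemma~\ref{l:dual}(a), it remains to treat the two tiles along a dual edge $[v,\psi_\xi(v)]$. We use induction on the number of ancestors of $v$, which is finite. Every other edge at $v$ is an exit or has the form $[u,\psi_\xi(u)]$ with $\psi_\xi(u)=v$. Such a $u$ has fewer ancestors than $v$. So we can pass from one of our two tiles to the other by going around $v$ through equivalent tiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ergodic}]
The set $E_\alpha$ has dimension zero by Lemma~\ref{l:count}(a). Part (a) follows from \eqref{e:orbit} and Lemma~\ref{l:merge}, applied to $\F$ and $\gamma^{-1}\F$. Define
\[
\Omega_\alpha=\{(y,x): y\in A(\F,x)\},\qquad h(x)=\int_{A(\F,x)}\frac{|dy|}{|x-y|^2}.
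\]
Then $2h(x)$ is the length of $A(\F,x)$ in half-plane coordinates, so $h$ is right-continuous, and bounded by \eqref{e:cone}. For each $\xi$ some $A(P,\xi)$ is nonempty. Hence $h$ is not identically zero, and $0<\nu(\Omega_\alpha)<\infty$.

For $P=\F$, equation \eqref{e:split} says that the fiber of $\Omega_\alpha$ over $\xi$ is the disjoint union of the $F$-images of the fibers over the preimages of $\xi$. So $F$ is a bijection of $\Omega_\alpha$. Let $x\notin E_\alpha$ and $y\ne x$, and choose $P$ with $y\in A(P,x)$. For some $n$, the $n$th successor $\gamma_n\F$ of $\F$ is an iterated successor of $P$. Then $y\in A(\gamma_n\F,x)$ by \eqref{e:split}, which says that $F^n(y,x)\in\Omega_\alpha$. This proves (b).

As $F$ preserves $\nu$ on $\Omega_\alpha$, the measure $h(x)\,|dx|$ is $f$-invariant. By (a), an $f$-invariant measurable set is $\Gamma$-invariant up to a null set, so it is null or conull. Hence $f$ is ergodic for Lebesgue measure, and every absolutely continuous invariant probability measure is ergodic. The average of two distinct ones would not be, so there is only one.
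\end{proof}

\begin{Rmk}\label{r:attractor}
(1) By Poincar\'e recurrence, a set of finite $\nu$-measure on which $F$ is bijective, and which almost every orbit enters, equals $\Omega_\alpha$ up to a null set.

(2) Suppose that no fiber $A(\F,x)$ is empty. We will see that this holds under the equivalent conditions of Theorem~\ref{t:aperiodic}, hence for the Adler-Flatto polygon. Take $y_0\in A(\F,x)$. By Lemma~\ref{l:ascend}, the distance from $F^n(y,x)$ to $F^n(y_0,x)\in\Omega_\alpha$ is at most $Ce^{-\kappa n}|y-y_0|$, with $|y-y_0|$ measured in half-plane coordinates. So \emph{every} orbit converges to $\Omega_\alpha$, uniformly on compact sets off the diagonal.

(3) Suppose that $\F$ has the extension property, that $p_i<\alpha_i<q_{i-1}$ for all $i$, and that $\xi$ is an endpoint of a wall. By \eqref{e:J}, all edges of the wall are dual. Neither successors nor dual paths can cross it, so a point $(y,\xi)$ with $y$ beyond the wall never enters $\Omega_\alpha$. Thus $E_\alpha$ cannot be omitted from Theorem~\ref{t:ergodic}(b).
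\end{Rmk}

\section{Aperiodicity; the proof of Theorem~\ref{t:aperiodic}}

Until Subsection~\ref{ss:552}, $\F$ has the extension property and $N\ge4$.

\subsection{Surjectivity}
Call a lower side of a tile a \emph{middle side} if it meets no upper side of that tile.

\begin{Lem}\label{l:local}
Let $P$ be a tile.
\begin{itemize}
\item[(a)] If a lower side $[v,w]$ of $P$ has $\psi_\xi(v)=w$, then the tile across it is the source at $v$, and the other side of $P$ at $v$ is upper.
\item[(b)] A middle side of $P$ is an entrance, and the tile across it has only one upper side.
\item[(c)] Suppose that $P$ has two upper sides, meeting at $u$, and that $[u,v]$ is one of them. If the tile across the other side of $P$ at $v$ is the source at $v$, then $n_v=2$.
\end{itemize}
\end{Lem}

\begin{proof}
A dual edge is an upper side of the source at its initial vertex. Since $n_v\ge2$, source and sink share no edge. This gives (a). Hence a middle side is not dual, and so is an entrance. At both of its ends $P$ is the sink, so the tile across it is the source at neither. This gives (b).

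For (c), let $P'$ be the tile across $[u,v]$, and $\ell$ the wall containing its other side at $v$. The point $\xi$ is seen from $u$ in the sector vertically opposite to $P$. The wall $\ell$ contains the point $v$ outside this sector, and by Lemma~\ref{l:net} it meets neither bounding ray, even at infinity. So $\xi$ is on the same side of $\ell$ as $u$ and $P'$, and $P'$ is the sink at $v$. Thus $P$ adjoins both the source and the sink at $v$, and $n_v=2$.
\end{proof}

A point $\xi$ is omitted by $f$ exactly when $\F$ has no entrance, that is, when all its lower sides are dual. By Lemmas~\ref{l:net}(c) and~\ref{l:local}, this happens exactly when $N=4$ and, for some $i$ with $n_{i-1}=n_{i+1}=2$,
\[
\xi\in\Ov_i\cap J(v_{i+1},v_{i+2})\cap J(v_{i-1},v_{i-2}).
\]
By \eqref{e:J}, these last two arcs are $[e_i^-,\alpha_{i+1})$ and $[\alpha_{i-1},e_i^+)$. As $n_{i\pm1}=2$, the cut points $e_i^-$ and $e_i^+$ lie in the closed shadows $[p_i,p_{i+1}]$ and $[q_{i-2},q_{i-1}]$, respectively. Since $q_{i-2}<p_i<q_{i-1}<p_{i+1}$, the intersection is $[e_i^-,e_i^+)$ if $e_i^-<e_i^+$, and is empty otherwise. This is the criterion stated in Theorem~\ref{t:aperiodic}.

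\subsection{Mixing}

\begin{Lem}\label{l:mixing}
If $\chi$ is bounded, $|\zeta|=1$ and $\chi\circ f=\zeta\chi$ a.e., then $\chi$ is constant a.e.
\end{Lem}

\begin{proof}
By ergodicity we may assume $|\chi|=1$. Let $\xi=x\notin E_\alpha$, and let a tile be both the $m$th successor of $\F$ and the $m'$th successor of $T_i^{-1}\F$. An ascending gallery crosses just the walls separating its ends, once each and toward $x$. So $m-m'$ is $1$ if $x\in I_i$, and $-1$ otherwise. As $f^m(x)=f^{m'}(T_ix)$, we obtain, almost everywhere,
\[
\chi(T_ix)=\zeta\chi(x)\ \text{ for }x\in I_i,\qquad \chi(T_ix)=\zeta^{-1}\chi(x)\ \text{ for }x\notin I_i .
\]
For $x\ne y$, let $(x|y)$ be the number of walls that cut off from $\F$ an arc containing both $x$ and $y$. It is finite. The difference $(T_ix|T_iy)-(x|y)$ is $-1$, $0$ or $1$ according as two, one or none of $x,y$ lie in $I_i$. The $T_i$ generate $\Gamma$, so
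\[
\chi(x)\,\chi(y)\,\zeta^{2(x|y)}
\]
is $\Gamma$-invariant. By Hopf's theorem it is constant almost everywhere.

Choose typical points $y\in I_1$ and $y'\notin I_1$, different from $p_1$. Then $\zeta^{2((x|y)-(x|y'))}$ is almost everywhere constant in $x$. For $x$ near $p_1$ only finitely many walls contribute to the exponent, and by Lemma~\ref{l:net}(a) only the wall of $s_1$ ends at $p_1$. So $(x|y)-(x|y')$ jumps by exactly $1$ at $p_1$, and $\zeta^2=1$. Now $\chi(x)\chi(y)$ is constant, and hence so is $\chi$.
\end{proof}

Thus \eqref{e:spectral} holds, with $h_0$ the density of $\mu_\alpha$. In particular, $\mu_\alpha$ is mixing.

\subsection{From surjectivity to aperiodicity}

\begin{Lem}\label{l:branch}
If $f$ is surjective, then for every $\xi$ each tile is the sixth successor of at least two tiles.
\end{Lem}

\begin{proof}
Every tile has an entrance. So if the lemma fails, there are tiles $P_0,\dots,P_5$, each with exactly one entrance, such that $P_{j+1}$ is the predecessor of $P_j$.

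Let $N\ge5$. Every tile has a middle side, and a tile with one upper side has at least two. By Lemma~\ref{l:local}(b), $P_0$ or $P_1$ has two entrances, a contradiction.

Let $N=4$. We will find a tile with $n_v=2$ at all four vertices, contradicting Lemma~\ref{l:net}(d). Suppose first that $P_j$ has one upper side for some $j\le3$. Its entrance is then its middle side, and $P_{j+1}$ again has one upper side. The two lateral sides of $P_{j+1}$ are dual. By Lemma~\ref{l:local}(a), at each end of its upper side the tile $P_{j+1}$ adjoins the source. It also adjoins the sink $P_j$ there, so $n_v=2$ at these two vertices. The same argument applied to $P_{j+2}$ gives $n_v=2$ at the other two vertices of $P_{j+1}$.

Otherwise, each of $P_0,\dots,P_3$ has two upper sides, meeting at $u_j$ say. Let $w_j$ be the vertex of $P_j$ opposite to $u_j$, and let $j\le2$. One lower side of $P_j$ is dual, so by Lemma~\ref{l:local}(a),(c) we have $n_v=2$ at its end adjacent to $u_j$. The other lower side is shared with $P_{j+1}$, and so contains $u_{j+1}$. Now $P_{j+1}$ is the source at $u_{j+1}$, while $P_j$ is the sink at $w_j$. So this side is $[u_{j+1},w_j]$, and Lemma~\ref{l:local}(c) gives $n_{u_{j+1}}=2$. Thus $n_v=2$ at both neighbors of $u_j$ in $P_j$. For $j=0,1,2$ this covers, in turn, the vertex $u_1$, its two neighbors in $P_1$, and $w_1$.
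\end{proof}

\begin{proof}[Proof that \textup{(i)}, \textup{(ii)} and \textup{(iii)} are equivalent]
Clearly (ii) implies (i). The image of $f$ is a finite union of half-open arcs and has full $\mu_\alpha$-measure, so (iii) implies (i).

Assume (i). We claim that $\inf h>0$. Take $\xi=x$, and in half-plane coordinates let the endpoints of $A(\F,x)$ be $y$ and $y+\varepsilon$. By Lemma~\ref{l:branch}, the tile $\F$ is the $6k$th successor of at least $2^k$ tiles. Their vertices $u$ lie within distance $C_1k$ of $\sqrt{-1}$, so $\im u\ge e^{-C_1k}$. By Lemma~\ref{l:order} they satisfy $y\le\eta(u)\le y+\varepsilon$. If $\varepsilon\le e^{-C_1k}$, then \eqref{e:cone} gives $|u-y|\le(C+1)\im u$. All these tiles then lie within a bounded distance of a geodesic segment of length $O(k)$, so there are at most $C_2k$ of them. Here $C_1$ and $C_2$ do not depend on $x$ or $k$. Fixing $k$ with $2^k>C_2k$, we conclude that $\varepsilon>e^{-C_1k}$ for every $x$.

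This proves the claim, and with it (iii). Let $Y$ be a half-open arc. By the claim and \eqref{e:spectral}, for all large $n$ we have $\mathcal L^n1_Y>0$ almost everywhere. So $f^n(Y)$ has full measure. Being a finite union of half-open arcs, it is $\Sone$. This is (ii).
\end{proof}

\subsection{Failure without the extension property}\label{ss:552}
For the signature $(5,5,2)$, the polygon $\F$ is a rhombus, with right angles at $v_1,v_3$ and angles $2\pi/5$ at $v_2,v_4$. The tiling is generated by the reflections in its sides. Let $\alpha_1$ and $\alpha_3$ bisect $\Ov_1$ and $\Ov_3$, as seen from $v_1$ and $v_3$. Let $[\alpha_2,q_1)$ subtend the angle $3\pi/10$ at $v_2$, and let $[p_4,\alpha_4)$ subtend the same angle at $v_4$.

\smallskip\noindent\textbf{The map is surjective.}
Opposite sides of $\F$ have a common perpendicular, so a tile has at most two upper sides. No angle is obtuse, so Lemma~\ref{l:local}(a) remains true. Hence, if $\F$ has no entrance, then $\xi\in J(v,w)\cap J(v',w)$ for two opposite vertices $v,v'$ and a third vertex $w$. Seen from $v$, the arc $J(v,w)$ lies within $\pi/4$ of the direction opposite to $w$ if the angle at $v$ is right, and within $3\pi/10$ of it otherwise. The diagonal $[v,v']$ makes the angle $\pi/4$, respectively $\pi/5$, with $[v,w]$. So every direction in $J(v,w)$ makes an angle of at least $\pi/2$ with this diagonal, and likewise at $v'$. The perpendiculars to the diagonal at $v$ and $v'$ therefore separate the two arcs, whose closures are thus disjoint.

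\smallskip\noindent\textbf{The density vanishes on an arc.}
The common perpendicular $\ell$ of $s_1$ and $s_3$ passes through the center of $\F$. Reflecting repeatedly in these two sides gives a strip of tiles along $\ell$. Its acute vertices have type $2$ on one boundary and type $4$ on the other. Let $\xi$ be the endpoint of $\ell$ beyond $s_1$.

The long diagonal of $\F$ has length $c$ with $\cosh c=\cot^2(\pi/5)$. Each vertex $v$ of the strip is at a distance $d\le c/2$ from $\ell$, and
\[
\sinh^2(c/2)=1/\sqrt5<5-2\sqrt5=\tan^2(\pi/5).
\]
So the angle of parallelism $\varphi$, given by $\cot\varphi=\sinh d$, lies in $(3\pi/10,\pi/2)$. The direction at $v$ opposite to $\xi$ makes the angle $\pi-\varphi\in(\pi/2,7\pi/10)$ with the edge crossing the strip at $v$. It therefore lies outside the strip. Its angle with the boundary edge leading away from $\xi$ is less than $\pi/5$ at a right-angled vertex, and less than $3\pi/10$ at an acute one. By our choice of $\alpha$, the point $\xi$ is interior to the arc $J$ of that boundary edge. Hence both boundaries of the strip are dual paths.

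The angle $\varphi$ takes only two values, so these inequalities hold with a uniform margin. For all $x$ near $\xi$, the dual paths from the four vertices of $\F$ thus still follow the strip to the other endpoint of $\ell$. So $h(x)=0$ near $\xi$, and (iii) fails. The set $\{h>0\}$ contains an arc and, by \eqref{e:split}, is mapped into itself by $f$. So (ii) fails too.

Both arguments persist under small changes of $\alpha$. This completes the proof of Theorem~\ref{t:aperiodic}. Hyperbolic fixed points being dense, our open set contains Markov parameters. \qed

\section{Rectangular structure: success and failure; the proof of Theorem~\ref{t:rect}}

\subsection{Tame parameters}
Call $\alpha$ \emph{tame} if from each vertex there are only finitely many dual paths as $\xi$ varies.

\begin{Lem}\label{l:tame}
If $\alpha$ is tame, then $\Omega_\alpha$ has finite rectangular structure and $E_\alpha$ is countable. In the other direction, if $\Omega_\alpha$ agrees up to a null set with a finite union of rectangles, then each $\eta(v,\cdot)$ takes only finitely many values.
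\end{Lem}

\begin{proof}
Let $\alpha$ be tame. In the proof of Lemma~\ref{l:count}(a), $d(n)$ is then bounded, so $K_\alpha$ is finite. The dual paths from $v$ are distinguished by finitely many steps, so they are constant on the arcs of a finite partition. Hence $\eta(v,\cdot)$ is a step function. The boundaries of $\Omega_\alpha$ are the minimum and maximum of $N$ such functions, so it remains to see that every jump is upward.

Let $(u_k)$ be the dual path from $v$ for points just before $\xi$, and let $y^-$ be its limit. By \eqref{e:cone}, $y^-\neq\xi$. For each $k$, either $\xi\in J(u_k,u_{k+1})$ or $\xi$ is the right endpoint of this arc. In the first case $\eta(u_{k+1},\xi)=\eta(u_k,\xi)$. In the second, \eqref{e:J} gives $(u_k,u_{k+1})=\gamma(v_i,v_{i+1})$ and $\xi=\gamma\alpha_i$. This edge is then the exit of $\gamma\F$ for $\xi$, and Lemma~\ref{l:order} gives $\eta(u_{k+1},\xi)\le\eta(u_k,\xi)$. By \eqref{e:cone}, $\eta(u_k,\xi)\to y^-$. Hence $y^-\le\eta(v,\xi)$.

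For the other direction, \eqref{e:cone} gives an $R$ such that, for every $\xi$, the function $\eta(\cdot,\xi)$ is not constant on the vertices within $R$ edges of $v$. Follow an edge path from $v$ to the first edge along which it changes. That edge is an exit. So $\eta(v,\xi)$ is an endpoint of a nonempty $A(P,\xi)$, with $P$ in a finite set of tiles independent of $\xi$. By hypothesis these endpoints lie in a fixed finite set for almost every $\xi$. By right-continuity, $\eta(v,\xi)$ lies in that set for every $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rect}\textup{(a)}]
Suppose that $\alpha_i\notin K_\alpha$ for all $i$. Fix $v$, and let $D$ be the set of $\xi$ for which the dual path from $v$ visits a vertex where $\xi$ is a cut point. Such a $\xi$ equals $\gamma\alpha_i$, where $\gamma^{-1}v$ is one of the finitely many ancestors of $v_i$ under $\psi_{\alpha_i}$. So $D$ is finite. By induction on $n$ and \eqref{e:J}, the first $n$ steps from $v$ are constant on each component of $\Sone\setminus D$. Thus $\alpha$ is tame.

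Let $\alpha^0$, $\varepsilon$ and $\mathcal U$ be as in Lemma~\ref{l:count}(b), and let $K$ be the closure of $\bigcup_{\mathcal U}K_\alpha$. The parameters in $\mathcal U$ that are not tame lie in $\bigcup_i\{\alpha:\alpha_i\in K\}$. This set is closed and has dimension at most $N-1+\varepsilon$. Countably many such $\mathcal U$ cover all parameters with no hyperbolic fixed point as a coordinate. The remaining parameters lie in countably many hyperplanes. As $\varepsilon$ is arbitrary, the closure of the set of parameters that are not tame has dimension at most $N-1$. By Lemma~\ref{l:tame}, that set contains $\mathscr B$.
\end{proof}

\subsection{The dual map on the overlap intervals}
From now on $\F$ has the extension property and $N\ge4$. Continue the oriented edge $(v_i,v_{i+1})$ along its wall by one more edge, and consider the corner at $v_{i+1}$ on the left of the new edge. Let $\lambda(i)$ be its type, and let $U_i\in\Gamma$ carry it to $(\F,v_{\lambda(i)})$. Its shadow begins at $p_i$. By Lemma~\ref{l:net}(a),(b), that shadow ends strictly after $\Ov_i$ does. So $U_i$ maps $\overline{\Ov_i}$ onto a proper initial subarc of $\overline{\Ov_{\lambda(i)}}$.

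Symmetrically, the edge $(v_i,v_{i-1})$ and the corner on the right of its continuation define $\lambda'(i)$ and $U_i'$. The map $U'_i$ sends $\overline{\Ov_i}$ onto a proper terminal subarc of $\overline{\Ov_{\lambda'(i)}}$. Both $\lambda$ and $\lambda'$ are permutations. If we record $\xi$ by its position in the shadow of the source, one step of a dual path becomes the following map of $\bigsqcup_i\Ov_i$:
\[
\Psi(x)=\begin{cases}U_ix\in\Ov_{\lambda(i)}&\text{if }x\in[p_i,\alpha_i)\quad(\text{letter }\mathsf L),\\
U_i'x\in\Ov_{\lambda'(i)}&\text{if }x\in[\alpha_i,q_{i-1})\quad(\text{letter }\mathsf R).\end{cases}
\]
The first source corner and the sequence of letters determine the dual path.

A composition of these maps that returns to $\Ov_i$ and uses both letters sends $\overline{\Ov_i}$ into its interior. It is therefore hyperbolic, and attracts all of $\overline{\Ov_i}$ monotonically and uniformly to a single fixed point.

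\subsection{Walls of period two}
The monotonicity along walls used here also appears in the proof of the cycle property in \cite{ku}.

\begin{Lem}\label{l:two}
Suppose that each wall is translated through two edges by an element of $\Gamma$. Then every parameter is tame.
\end{Lem}

\begin{proof}
The hypothesis says that $\lambda^2$ and $\lambda'^2$ are the identity. Suppose that the itinerary of $x\in\Ov_i$ begins with $\mathsf{LL}$. The element $G=U_{\lambda(i)}U_i$ translates the wall of $s_i$. Its only fixed point in $\overline{\Ov_i}$ is $p_i$, and it maps this arc to a proper initial subarc. Hence $Gx\le x<\alpha_i$, and $U_iGx\le U_ix<\alpha_{\lambda(i)}$. So the itinerary of $Gx$ also begins with $\mathsf{LL}$, and that of $x$ is constant. The same holds for $\mathsf{RR}$. Thus every itinerary alternates until its first repeated letter, and is constant from there on.

It remains to bound the time of a first repetition. Fix $i$ and a first letter. Choose an even $m>0$ such that the alternating word of length $m$ returns to $\Ov_i$. Let $G$ be the corresponding composition, and $z$ its attracting fixed point. The $x\in\Ov_i$ whose itineraries begin with this word form an interval $Y$, since all branches are increasing. If $z\in\overline Y$, then $G(Y)\subset Y$, and every point of $Y$ alternates forever. Otherwise $G^k(\overline{\Ov_i})\cap Y=\emptyset$ for some $k$, and no itinerary with this beginning alternates for $(k+1)m$ letters. In both cases there are finitely many itineraries.
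\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rect}\textup{(b)}]
The Adler-Flatto polygon has the extension property, $N=8g-4$, and $n_i=2$ for all $i$. Its side pairing is $\sigma(i)=4g-i$ for odd $i$, and $\sigma(i)=2-i$ for even $i$; see \cite{af,ku}. The corner defining $\lambda(i)$ belongs to $T_{i+1}^{-1}\F$, so $\lambda(i)=\sigma(i+1)+1$. This is $4g-i$ for even $i$, and $2-i$ for odd $i$. Hence $\lambda^2$ is the identity. That is, each oriented edge is $\Gamma$-equivalent to the edge two steps further along its wall.

For a signature in $\mathscr E$ with $m_3$ even, every vertex is the center of a half-turn in $\Gamma$. The product of the half-turns at the ends of an edge translates its wall through two edges. In both cases Lemmas~\ref{l:two} and~\ref{l:tame} apply.
\end{proof}

\subsection{Odd $m_3$}

\begin{proof}[Proof of Theorem~\ref{t:rect}\textup{(c)}]
All corners at $v_2$ have type $2$. Around $v_1$ and $v_3$ the types $1$ and $3$ alternate, and $n_1=n_3=m_3$ is odd. Hence
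\[
\lambda(1)=\lambda'(3)=2,\qquad\lambda(2)=3,\qquad\lambda'(2)=1 .
\]
So $G_0=U_3'U_2$ and $G_1=U_1U_2'$ both map $\overline{\Ov_2}$ into its interior. Let $X$ be the smallest closed subarc of $\Ov_2$ containing both images. Then $G_0$ and $G_1$ map $X$ into itself, and are uniform contractions of $X$ for the hyperbolic metric of the open interval.

\smallskip\noindent\textbf{Step 1: $G_1X$ lies strictly before $G_0X$.}
These sets lie in the initial subarc $U_1\Ov_1$ and the terminal subarc $U_3'\Ov_3$ of $\Ov_2$, respectively. We show that the two subarcs are disjoint. Let $P$ be the tile opposite to $\F$ at $v_2$, and let $v,v'$ be the vertices of $P$ adjacent to $v_2$. The two subarcs are the shadows, at $v$ and $v'$, of the tiles across $[v,v_2]$ and $[v',v_2]$. If $\xi$ lay in both, these tiles would be the sources at $v$ and $v'$, and the two sides of $P$ not containing $v_2$ would be upper. Lemma~\ref{l:local}(c) would give $n_v=2$. But $n_v=m_3\ge3$.

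\smallskip\noindent\textbf{Step 2: an irrational rotation inside $\Psi$.}
Fix an irrational $\vartheta\in(0,1)$, and let $\tau(t)=t+\vartheta\bmod1$ on $[0,1)$. Put $G(t)=G_0$ for $t<1-\vartheta$, and $G(t)=G_1$ otherwise. Define $H(t)\in X$ by
\[
\{H(t)\}=\bigcap_{n\ge1}G(\tau^{-1}t)\,G(\tau^{-2}t)\cdots G(\tau^{-n}t)\,X .
\]
Then $H(\tau t)=G(t)H(t)$. Moreover $H(t)\in G_1X$ for $t<\vartheta$, and $H(t)\in G_0X$ for $t\ge\vartheta$.

The function $H$ is strictly increasing. Indeed, let $t<t'$. Under $\tau^{-1}$ the two points move by the same translation until they first lie on different sides of $\vartheta$. As $\tau$ is minimal, this happens, say with $\tau^{-k}t<\vartheta\le\tau^{-k}t'$. Step~1 gives $H(\tau^{-k}t)<H(\tau^{-k}t')$. Applying the same $k$ increasing maps to both sides gives $H(t)<H(t')$.

Now take any parameter with
\begin{equation}\label{e:bad}
\alpha_1>\max U_2'X,\qquad\alpha_2=H(1-\vartheta),\qquad\alpha_3\le\min U_2X .
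\end{equation}
The first two letters of $H(t)$ are then $\mathsf{LR}$ for $t<1-\vartheta$, and $\mathsf{RL}$ otherwise. So $\Psi^2$ acts on $H(t)$ by $G(t)$. Writing $y(t)=\eta(v_2,H(t))$, we obtain $y(\tau t)=G(t)\,y(t)$.

\smallskip\noindent\textbf{Step 3: $y$ takes infinitely many values.}
Put $\gamma_n=G(\tau^{n-1}0)\cdots G(\tau0)\,G(0)$. Then $\gamma_ny(0)=y(\tau^n0)$ and $\gamma_nH(0)=H(\tau^n0)$. If $y$ took finitely many values, the $\gamma_n$ would lie in finitely many left cosets of the stabilizer of $y(0)$. This stabilizer is trivial or generated by a hyperbolic element. So the points $H(\tau^n0)$ would have only finitely many accumulation points. They have infinitely many, because $H$ is strictly increasing and $(\tau^n0)$ is dense.

\smallskip
By Lemma~\ref{l:tame}, for the parameters \eqref{e:bad} the set $\Omega_\alpha$ is not a finite union of rectangles, even up to a null set. The sets $U_2'X$ and $U_2X$ are compact and interior to $\Ov_1$ and $\Ov_3$. So \eqref{e:bad} allows each of $\alpha_1,\alpha_3,\alpha_4$ to range over an interval. Hence $\mathscr B$ has dimension at least $3$, and by part (a) exactly $3$.
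\end{proof}

\begin{Rmk}
In \eqref{e:bad} one may take $\alpha_3=p_3$ and $\alpha_4=p_4$. Thus moving just two discontinuities of the Bowen-Series map can destroy the finite rectangular structure.
\end{Rmk}

\end{document}
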